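\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\large\bf Minimax Robust Tests for Independent\\[2pt] Non-Homogeneous Observations with Heavy Tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Independent observations often differ in mean, scale and shape, and some of them may be grossly wrong. We determine how well two convex hypotheses on their mean vector can be distinguished when only the $s$-th moments of the errors are bounded. Let $D$ be the infimum of $\sum_i\log(1+\delta_i^2)$ over the standardized differences $\delta$ between the hypotheses. For $s>4$, the minimax error exponent has order $D$, with constants that depend only on $s$. No dimension term appears, whatever the two sets may be. The test is a recursive median of weighted least squares statistics. It tolerates $k$ arbitrary outliers at an additive cost of order $k\log(en/k)$ in the exponent, and this cost cannot be avoided in general. The results apply to any contrast in any fixed-design linear model. The moment condition is sharp: the exponent that can be guaranteed has order $\sqrt{D\log D}$ when $s=4$, and order $\log D$ when $2\le s<4$.
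\end{quotation}

\section{Introduction}\label{sec:intro}

A robust test should keep both of its error probabilities small when the data have heavy tails or contain outliers. For two simple hypotheses, the censored likelihood ratio test of Huber (1965) does this optimally under gross errors. Much less is known for composite hypotheses when each observation has its own distribution. We study this independent non-homogeneous (I-NH) set-up in the form
\begin{equation}\label{eq:model}
Y_i=\mu_i+\sigma_i\eps_i,\qquad i=1,\ldots,n,
\end{equation}
with hypotheses on the vector $\mu$. The error laws are unknown, may be skewed, and may change with $i$.

The leading example is regression with fixed covariates, where $\mu=X\beta$ and one tests a contrast $c^T\beta$. Ghosh and Basu (2015) constructed tests for parametric I-NH models from the density power divergence, and obtained their limiting laws and influence functions in fixed dimension. Such results describe a test near the model. They leave open which error probabilities are attainable for a given design, at a given sample size, and with many nuisance parameters.

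For normal errors the answer is classical. The best test between two convex sets is linear, and its risk depends only on their Euclidean distance (Chernoff (1952); Burnashev (1979)). Donoho (1994) gave the corresponding theory for linear functionals, and Goldenshluger, Juditsky and Nemirovski (2015) treated Poisson and discrete observations. The closest work on heavy tails is that of Guigues, Juditsky and Nemirovski (2017). They test convex hypotheses by Euclidean separation under symmetric, sub-spherical noise, and obtain exponentially small errors from repeated observations of the whole vector. For a single mean, finite variance suffices for exponentially small errors (Catoni (2012); Devroye et al.\ (2016); see also van Parys and Zwart (2026)). General robust procedures for I-NH data (Birg\'e (1983); Baraud, Birg\'e and Sart (2017)) and for heavy-tailed regression (Hsu and Sabato (2016); Sun, Zhou and Fan (2020); Li and Neykov (2026)) estimate the whole parameter, and their bounds involve its dimension or entropy. To our knowledge, no dimension-free counterpart of the normal theory was available under moment conditions.

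We provide one. The specific contributions are as follows.
(1) With more than four moments, the minimax error exponent for any two convex hypotheses agrees, up to constant factors, with that of the hardest pair of points.
(2) One explicit statistic attains it. In regression this statistic needs only weighted least squares fits.
(3) The guarantee survives $k$ arbitrary outliers, at a cost that is optimal in the worst case.
(4) Every linear functional has an estimator whose accuracy is given by a two-point modulus, with no condition on leverage or dimension.
(5) With four moments or fewer the conclusion in (1) is false, and we find the correct order of the worst-case exponent for every $s\ge2$.

Throughout, $s\ge2$ and the integer $k$, with $0\le 2k<n$, are given. We assume the following conditions.
\begin{itemize}
\item[(C1)] The $\eps_i$ are independent, $E\eps_i=0$ and $E|\eps_i|^s\le1$. The bounds $\sigma_i>0$ are known.
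\item[(C2)] The observed vector $Y^\circ$ differs from $Y$ in at most $k$ coordinates. The positions and the new values are arbitrary and may depend on $Y$.
\end{itemize}
Some bound on the errors is needed for inference on means (Bahadur and Savage (1956)). Dividing by $\sigma_i$ preserves convexity, so we take $\sigma_i=1$ except in Section~\ref{sec:reg}. We write $\nu_k=\sum_{j\le2k}\binom nj$. Thus $\nu_0=1$, and $\log\nu_k\le2k\log(en/2k)$ for $k\ge1$. All proofs are in the Supplementary Material below.

\section{The Recursive Median under the I-NH Set-up}\label{sec:median}

Fix integers $1\le b\le B$. A \emph{configuration} is a vector $v$ with entries in $\{1,2,4,\ldots\}\cup\{\infty\}$. It gives observation $i$ the weight $1/v_i$, and so deletes the set $A(v)=\{i:v_i=\infty\}$. Put
$$
\V=\Big\{v:\ |A(v)|\le2k,\ \sum_{i\notin A(v)}\log_2v_i\le B\Big\},
$$
$$
\|a\|_v^2=\sum_{i\notin A(v)}a_i^2v_i,\qquad |x|_v^2=\sum_{i\notin A(v)}\frac{x_i^2}{v_i}.
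$$
Suppose that for each $v\in\V$ we have chosen an affine statistic
$$
T_v(y)=a_0(v)+a(v)^Ty,\qquad a_i(v)=0\ \mbox{ for } i\in A(v).
$$
The coefficients do not depend on the data. In regression, $T_v$ will be the weighted least squares estimate. The \emph{share} of observation $i$ is $w_i=a_i(v)^2v_i/\|a(v)\|_v^2$. We set $w_i=0$ if $i\in A(v)$ or $a(v)=0$.

A \emph{step} is a nonzero vector $d$ of nonnegative integers. It replaces each $v_i$ by $v_i2^{d_i}$, a configuration denoted by $v2^d$, and its cost is $|d|=\sum_id_i$. A step with $r$ nonzero entries is \emph{admissible} at $v$ if
\begin{equation}\label{eq:adm}
2^{d_i}w_i\ \ge\ \kappa_r:=32\max\{r^{-1},\,B^{1/2}r^{-3/2}\}\qquad\mbox{whenever } d_i>0 .
\end{equation}
An observation with a small share can therefore be downweighted only by a large, and costly, factor.

Steps are taken by two sides, labelled $0$ and $1$. Side $0$ tries to lower the statistic and side $1$ tries to raise it. If they have spent $m_0$ and $m_1$, an admissible step $d$ is \emph{legal} for side $j$ when
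\begin{equation}\label{eq:legal}
m_j+|d|\le m_{1-j}+b\qquad\mbox{and}\qquad m_0+m_1+|d|\le B .
\end{equation}
Define, by backward recursion on $m_0+m_1$,
\begin{align*}
U(v,m_0,m_1)=\mathrm{median}\Big\{T_v(y),\ &\min_{d\ \mathrm{legal\ for}\ 0}U(v2^d,m_0+|d|,m_1),\\
&\max_{d\ \mathrm{legal\ for}\ 1}U(v2^d,m_0,m_1+|d|)\Big\},
\end{align*}
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. The value of $U$ is always finite. Let $v^A$ equal $\infty$ on $A$ and $1$ elsewhere. The \emph{recursive median} is
$$
W(y)=\min_{|A_0|\le k}\ \max_{|A_1|\le k}\ U(v^{A_0\cup A_1},0,0).
$$
The outer minimum and maximum are the usual trimming device for outliers. The recursion deals with the heavy tails. For $s\ge4$, call the pair $(b,B)$ \emph{adequate} if
\begin{equation}\label{eq:adequate}
(s-4)(B-b)\ge8b\qquad\mbox{or}\qquad B\log_2(4B)\ge8b^2 .
\end{equation}

\begin{theorem}\label{thm:median}
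Assume (C1) and (C2) with $s\ge4$, and let $(b,B)$ be adequate. Put $\lambda=120\sqrt B$ and
$$
\G=\{v\in\V:\ |a(v)^T\eps|\le\lambda\|a(v)\|_v\}.
$$
Then, with probability at least $1-8\nu_k2^{-b}$, the set $\G$ is nonempty and
$$
\min_{v\in\G}T_v(Y)\ \le\ W(Y^\circ)\ \le\ \max_{v\in\G}T_v(Y).
$$
\end{theorem}

Thus $W$ is bracketed by linear statistics whose noise is of the size expected under normal errors, although each $T_v$ has only polynomial tails.

\begin{remark}
The role of the fourth moment can be seen from a count. If the noise in $T_v$ is too large, then, outside a negligible event, a few large errors justify an admissible step. Each unit of cost justified in this way reduces the probability by a factor $2^{-s/2}$. The number of sequences of steps doubles with each unit spent by either side, and the two sides spend about the same amount. The first effect dominates when $s/2>2$.
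\end{remark}

\section{Testing Convex Hypotheses}\label{sec:test}

Let $C_0$ and $C_1$ be nonempty convex subsets of $\R^n$. We want to test
$$
H_0:\mu\in C_0\qquad\mbox{against}\qquad H_1:\mu\in C_1 .
$$
The risk of a test is the sum of its two error probabilities, each maximized over $\mu$, over the error laws in (C1), and over the contaminations in (C2). Let $R_{s,k}$ be the infimum of the risk over all tests, including randomized ones. Define
$$
\Delta_k(x)=\min_{|A|\le2k}\sum_{i\notin A}\log(1+x_i^2),\qquad
D_k=\inf_{x\in C_1-C_0}\Delta_k(x).
$$
Since $1+x^2\le v(1+x^2/v)$ for $v\ge1$, we have
\begin{equation}\label{eq:key}
\Delta_k(x)\le B\log2+|x|_v^2\qquad(x\in\R^n,\ v\in\V).
\end{equation}

Suppose $D_k\ge58000B$. By (\ref{eq:key}), $\eta_v=\inf_{x\in C_1-C_0}|x|_v$ exceeds $2\lambda$ for every $v\in\V$. Discard the coordinates in $A(v)$, and let $x^*$ minimize $|\cdot|_v$ over the closure of the resulting image of $C_1-C_0$. We take
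\begin{equation}\label{eq:sep}
a_i(v)=\frac{x_i^*}{\eta_vv_i}\quad(i\notin A(v)),\qquad
a_0(v)=-\frac12\Big\{\sup_{\mu\in C_0}a(v)^T\mu+\inf_{\mu\in C_1}a(v)^T\mu\Big\}.
\end{equation}
Then $T_v$ is the statistic that would be optimal for normal errors with variances $v_i$. Our test rejects $H_0$ when $W(Y^\circ)>0$.

\subsection{Finite-Sample Properties}

\begin{theorem}\label{thm:test}
For all $n$, $k$, $C_0$ and $C_1$, we have the following.

\noindent(i) If $s\ge2$, then $R_{s,k}\ge\frac12\exp(-sD_k/2)$.

\noindent(ii) If $s\ge4$, $(b,B)$ is adequate and $D_k\ge58000B$, then both error probabilities of the test $\{W(Y^\circ)>0\}$ are at most $8\nu_k2^{-b}$.

\noindent(iii) If $s>4$ and $\gamma=\min(1,s-4)$, then $R_{s,k}\le35\,\nu_k\exp(-10^{-6}\gamma D_k)$.
\end{theorem}

\begin{corollary}\label{cor:exponent}
If $s>4$ and $D_k\ge2\cdot10^6\gamma^{-1}\log(35\nu_k)$, then
$$
\frac{\gamma D_k}{2\cdot10^6}\ \le\ \log\frac1{R_{s,k}}\ \le\ \frac{sD_k}2+\log2 .
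$$
\end{corollary}

For $k=0$ the hypothesis of the corollary asks only that $D_0$ exceed a constant depending on $s$. The lower bound in Theorem~\ref{thm:test}(i) uses one point from each hypothesis. Hence, on the scale of error exponents, the composite problem is no harder than its hardest two-point subproblem.

This does not follow from convexity alone. The sets of means are convex, but the corresponding sets of distributions are not, and for $s\le4$ the conclusion fails. Let $R_s^*(D)$ be the supremum of $R_{s,0}$ over all $n$ and all convex hypotheses with $D_0\ge D$.

\begin{theorem}\label{thm:three}
As $D\to\infty$, with constants depending only on $s$,
$$
\log\frac1{R_s^*(D)}\ \asymp\
\begin{cases}
D, & s>4,\\
\sqrt{D\log D}, & s=4,\\
\log D, & 2\le s<4.
\end{cases}
$$
For $s\le4$ the lower bounds on $R_s^*(D)$ come from tests of one contrast in a linear model, with identically distributed symmetric errors whose law is known.
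\end{theorem}

\subsection{Robustness Properties}

The bounds of Theorem~\ref{thm:test} hold uniformly over the contaminations in (C2), however large the outliers are. Outliers enter in two ways. The definition of $D_k$ removes $2k$ coordinates, which is necessary by part (i). The exponent also loses $\log\nu_k$, because the positions of the outliers are unknown. The order of this second loss cannot be reduced in general.

\begin{theorem}\label{thm:outlier}
For each $s\ge2$ there is a $c_s>0$ with the following property. For every $k\ge1$ there are linear models with arbitrarily large $n$, and hypotheses on one contrast, such that $D_k\ge c_sk\log n$ and $R_{s,k}\ge1/2$.
\end{theorem}

\begin{remark}\label{rem:price}
Theorem~\ref{thm:outlier} concerns the worst design. Special designs may allow a smaller loss. In the one-sample problem, a trimmed mean incurs an error of order $(k/n)^{1-1/s}$ from the outliers (Lugosi and Mendelson (2021)), while our general bound gives $\{k\log(en/k)/n\}^{1/2}$.
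\end{remark}

\section{Testing a Linear Functional}\label{sec:functional}

Let $\Theta$ be a convex subset of a vector space, and let $\mu:\Theta\to\R^n$ and $L:\Theta\to\R$ be affine. Examples are a contrast in a linear model, and the value at a point of a regression function that is Lipschitz, monotone or convex. Let $\Lambda_{s,k}(\alpha)$ be the infimum of the numbers $r$ for which some estimator satisfies
$$
P\{|\widehat L(Y^\circ)-L(\theta)|>r\}\le\alpha
$$
uniformly over $\theta$, (C1) and (C2). Define the modulus
$$
\omega_k(m)=\sup\big\{L(\theta_1)-L(\theta_0):\ \theta_0,\theta_1\in\Theta,\ \Delta_k\big(\mu(\theta_1)-\mu(\theta_0)\big)\le m\big\}.
$$
For $s>4$ and $0<\alpha<1/5$ we use the adequate pair
\begin{equation}\label{eq:tuning}
b=\lceil\log_2(8\nu_k/\alpha)\rceil,\qquad B=b+\lceil8b/(s-4)\rceil .
\end{equation}
Here $B\le10b/\gamma$, so $B$ has order $\log(1/\alpha)+\log\nu_k$ for fixed $s$.

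\begin{theorem}\label{thm:functional}
For $s>4$, $0<\alpha<1/5$ and $B$ as in (\ref{eq:tuning}),
$$
\frac12\,\omega_k\Big(\frac2s\log\frac1{5\alpha}\Big)\ \le\ \Lambda_{s,k}(\alpha)\ \le\ \frac12\,\omega_k(58000B).
$$
When the upper bound is finite, it is achieved by a recursive median.
\end{theorem}

Write $\omega=\omega_k(58000B)$. The test that rejects $L(\theta)=l_0$ when $|W(Y^\circ)-l_0|>\omega/2$ has level $\alpha$, and has power at least $1-\alpha$ whenever $|L(\theta)-l_0|>\omega$. If $\nu_k\le1/\alpha$, and in particular if $k=0$, the arguments of $\omega_k$ in the two bounds have the same order as $\alpha\to0$. The theorem then extends the modulus characterization of Donoho (1994) to heavy tails, with $\log(1+x^2)$ in the place of $x^2$.

\section{Application (I): Linear Regression}\label{sec:reg}

Let $Y=X\beta+\sigma\eps$, where $X$ is any $n\times p$ matrix, and let $L=c^T\beta$ with $c\ne0$. The modulus is now
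$$
\omega_k(m)=\sup\{c^T\beta:\Delta_k(X\beta/\sigma)\le m\}.
$$
For $v\in\V$, let $a(v)$ minimize $\|a\|_v$ subject to $X^Ta=c$ and $a_i=0$ on $A(v)$, and put $a_0(v)=0$. Then $T_v$ is the weighted least squares estimate of $c^T\beta$. It exists if $c^T\beta$ remains estimable after any $2k$ rows are deleted. Otherwise $\omega_k(0)=\infty$, and Theorem~\ref{thm:functional} shows that no interval of fixed finite length is valid. Put
$$
\rho(j)=\max_{|A|\le j}\ \min\{\|a\|_2:\ X^Ta=c,\ a_i=0\mbox{ on }A\}.
$$
Thus $\sigma\rho(j)$ bounds the standard error of least squares after any $j$ deletions.

\begin{corollary}\label{cor:reg}
Let $s>4$ and $\rho(2k)<\infty$, and choose $(b,B)$ by (\ref{eq:tuning}). With probability at least $1-\alpha$, the recursive median of the weighted least squares estimates satisfies
$$
|W(Y^\circ)-c^T\beta|\ \le\ \min\Big\{\tfrac12\,\omega_k(58000B),\ 120\,\sigma\sqrt B\,\rho(2k+B)\Big\}.
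$$
The estimator is regression equivariant and does not depend on $\sigma$.
\end{corollary}

Since $\omega_0(m)\ge\sigma\sqrt m\,\rho(0)$, the normal-theory rate $\sigma\rho(0)\sqrt{\log(1/\alpha)}$ cannot be improved. For $k=0$, the corollary attains this rate whenever $\rho(B)$ is of the order of $\rho(0)$. We give two cases.

If $X$ has full column rank and largest leverage $h$, the rows in a set $A$ satisfy $X_A^TX_A\preceq|A|h\,X^TX$. Hence $\rho(j)\le\sqrt2\,\rho(0)$ for $jh\le1/2$, whatever the value of $p$.

Small leverage is not required. Let $X$ be a realization of a standard normal matrix with $p\le n/2$. The singular values of an $m\times p$ standard normal matrix lie within $\sqrt p+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek (2001)). Take $t=\sqrt n/10$ and a union bound over the deleted rows. For a small absolute constant $c_0>0$, with probability tending to one, $\rho(c_0n)\le12\rho(0)$ for all contrasts. Every contrast can then be estimated at the normal-theory rate, for $\log(1/\alpha)$ up to a multiple of $n$, even when $p=n/2$.

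\begin{remark}
By Lemma~\ref{lem:count} below, $W$ needs at most $\nu_k2^{B+1}$ weighted least squares fits. For fixed $s>4$ and fixed $k$, this number is polynomial in $n$ and $1/\alpha$.
\end{remark}

\section{Application (II): Nested Totals}\label{sec:tree}

The following design shows what goes wrong when $s\le4$. Take a rooted tree of depth $\ell$ in which every internal node has $N\ge2$ children. Each leaf carries a parameter. At every node $u$ other than the root we make one observation, whose mean $\mu_u$ is the sum of the parameters at the leaves below $u$. This describes measurements at several levels of aggregation. Let $L$ be the sum of all the parameters. With $k=0$, we test $H_0:L=0$ against $H_1:L=t$.

\begin{theorem}\label{thm:tree}
Let $s\ge2$ and $t\ge2$.

\noindent(i) If $D\ge1$ and $t\ge4D\sqrt N$, then $D_0\ge\min(D,\ell\log N)$.

\noindent(ii) Put $z=2\sqrt2\,t^{s/2}/N$ and $M=(Nz/2)\sum_{j=0}^\ell z^j$. Then $R_{s,0}\ge1/(8M)$. This holds even if the errors are known to equal $t$ and $-t$ with probability $t^{-s}/2$ each, and to be zero otherwise.
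\end{theorem}

\begin{corollary}\label{cor:gap}
Let $2\le s<4$ and $C>0$. There are a constant $c>0$ and linear models with $n\to\infty$ such that, at levels $\alpha\to0$ with $\alpha\ge1/(9n)$,
$$
\Lambda_{s,0}(\alpha)\ \ge\ n^c\,\omega_0\big(C\log(1/\alpha)\big).
$$
\end{corollary}

Finite variance therefore suffices for the two-point rate in the one-sample problem, but for general designs it can miss that rate by a power of $n$.

\section{Conclusions}

Under a moment condition of order greater than four, one distance governs the error exponent for convex hypotheses on the means of I-NH observations, and the dimension plays no role. A recursive median of linear statistics attains this exponent and withstands outliers. At the fourth moment and below, the two-point distance no longer determines the exponent.

The results have limits. The numerical constants are far too large for practical calibration. The amount of computation is exponential in $k$, and the cost of outliers is shown to be optimal only in the worst case (Remark~\ref{rem:price}). The hypotheses must be convex in the means, which excludes most hypotheses on the coefficients of a generalized linear model with a nonlinear link.

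\section*{Supplementary Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S1. Proof of Theorem \ref{thm:median}}

Fix $A$ with $|A|\le2k$. A \emph{path} is a finite sequence of admissible steps, each with a label $0$ or $1$. It starts at $v^A$, and each step is taken from a configuration in $\V$. Let $m_j$ be the total cost of the steps with label $j$. A path is legal if each of its steps satisfies (\ref{eq:legal}). The collection of paths does not depend on the data. We first prove a weighted count of Kraft type.

\begin{lemma}\label{lem:count}
The sum of $2^{-(m_0+m_1)}$ over the paths with $t$ steps is at most $(4B)^{-t/2}$. Hence the sum over all paths is at most $2$, and there are at most $2^{B+1}$ legal paths.
\end{lemma}

\begin{proof}
Fix $v\in\V$ and a support of size $r$. For each $i$ in the support, the sum of $2^{-d_i}$ over the integers allowed by (\ref{eq:adm}) is at most $2w_i/\kappa_r$. Since $\sum_iw_i\le1$, the sum of $\prod_{i\in I}w_i$ over the sets $I$ of size $r$ is at most $1/r!\le(e/r)^r$. Therefore
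\begin{align*}
\sum_{d\ \mathrm{admissible}}2^{-|d|}
&\le\sum_{r\ge1}\Big(\frac{2e}{r\kappa_r}\Big)^r
=\sum_{r\ge1}\Big(\frac e{16}\Big)^r\min\Big(1,\frac rB\Big)^{r/2}\\
&\le\frac1{\sqrt B}\sum_{r\ge1}r\Big(\frac e{16}\Big)^r\le\frac1{4\sqrt B}.
\end{align*}
Allowing two labels gives $(4B)^{-1/2}\le1/2$ for each step. Induction on $t$ proves the first claim, and summing over $t\ge0$ proves the second. A legal path costs at most $B$, which gives the third.
\end{proof}

Say that a step $d$ from $v$ is \emph{supported} if $\eps_i^2\ge v_i2^{d_i}$ whenever $d_i>0$. The next lemma uses the standard clipping argument, as in Catoni (2012).

\begin{lemma}\label{lem:clip}
For each $v\in\V$, the probability that $v\notin\G$ and no admissible step at $v$ is supported is at most $2\cdot4^{-B}$.
\end{lemma}

\begin{proof}
If $a(v)=0$ then $v\in\G$. Otherwise put $x_i=a_i(v)\eps_i/\|a(v)\|_v$. Then $x_i^2=w_i\eps_i^2/v_i$ for $i\notin A(v)$, and $\sum_iEx_i^2\le1$.

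Suppose that no admissible step is supported, and let $J=\{i\notin A(v):\eps_i^2\ge2v_i\}$. For each $r\ge1$, fewer than $r$ indices $i\in J$ satisfy $x_i^2\ge2\kappa_r$. Indeed, given $r$ such indices, put $d_i=\lfloor\log_2(\eps_i^2/v_i)\rfloor\ge1$ on them. This step is supported. It is also admissible, because $2^{d_i}w_i\ge x_i^2/2\ge\kappa_r$.

So if exactly $r\ge1$ indices of $J$ have $|x_i|\ge u$, then $u^2<2\kappa_r$. This means that $r<64u^{-2}$ or $r<16B^{1/3}u^{-4/3}$. Also $\sum_{i\notin J}x_i^2\le2\sum_iw_i=2$. Hence
$$
\#\{i:|x_i|\ge u\}\le66u^{-2}+16B^{1/3}u^{-4/3}\qquad(u>0).
$$
Integrating over $u\ge\tau:=B^{-1/2}$ gives
\begin{equation}\label{eq:excess}
\sum_i(|x_i|-\tau)_+\le66\sqrt B+48\sqrt B=114\sqrt B .
\end{equation}

Let $\psi(x)$ be $x$ clipped to $[-\tau,\tau]$. Since $Ex_i=0$, we have
$$
|E\psi(x_i)|\le E(|x_i|-\tau)_+\le Ex_i^2/(4\tau).
$$
The inequality $e^y\le1+y+y^2$ for $|y|\le1$ now gives
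$$
E\exp\{\pm\psi(x_i)/\tau\}\le\exp(1.25B\,Ex_i^2).
$$
By independence and Markov's inequality, $|\sum_i\psi(x_i)|\le3\sqrt B$ except with probability $2e^{-1.75B}\le2\cdot4^{-B}$. When this bound and (\ref{eq:excess}) both hold, $|\sum_ix_i|\le117\sqrt B$, so $v\in\G$.
\end{proof}

We now define two exceptional events. Let $E_1$ be the event that some legal path ends at a configuration $v\notin\G$ at which no admissible step is supported. By Lemmas~\ref{lem:count} and~\ref{lem:clip},
$$
P(E_1)\le2^{B+1}\cdot2\cdot4^{-B}\le4\cdot2^{-b}.
$$

Let $E_2$ be the event that, for some $j$, there is a path with three properties: all steps but the last are legal; the last has label $j$ and is illegal; and all steps with label $j$ are supported. Exchanging the labels shows that we may take $j=0$.

Fix a path with the first two properties, and let $d^0$ be the sum of its steps with label $0$. If these steps are supported, the last of them that changes $v_i$ shows that $\eps_i^2\ge2^{d^0_i}$, for each $i$ with $d^0_i>0$. By (C1), this has probability at most $2^{-sm_0/2}$. There are two kinds of paths.

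(a) Suppose that $m_0>m_1+b$. Then $2^{-sm_0/2}\le2^{-2m_0}\le2^{-b}2^{-(m_0+m_1)}$. By Lemma~\ref{lem:count}, these paths contribute at most $2\cdot2^{-b}$.

(b) Otherwise $m_0+m_1>B$, and the amounts spent by the two sides differ by at most $b$ after every step. Thus $2m_0\ge m_0+m_1-b>B-b$, and
$$
2^{-sm_0/2}\le2^{-(m_0+m_1)}\,2^b\,2^{-(s-4)(B-b)/4}.
$$
Under the first condition in (\ref{eq:adequate}), these paths contribute at most $2\cdot2^{-b}$. Under the second, note that each step costs at most $2b$, so the path has more than $B/(2b)$ steps. By Lemma~\ref{lem:count} the contribution is then at most $2^b\cdot2\,(4B)^{-B/(4b)}\le2\cdot2^{-b}$.

Hence $P(E_1\cup E_2)\le8\cdot2^{-b}$. Outside an event of probability $8\nu_k2^{-b}$, neither event occurs for any $A$. Assume this from now on.

Evaluate $U$ at the uncontaminated vector $Y$, and put $x=\max_{v\in\G}T_v(Y)$, with $x=-\infty$ if $\G$ is empty. Call a state $(v,m_0,m_1)$ \emph{regular} if it is the end of a legal path whose steps with label $0$ are all supported. We show by backward induction on $m_0+m_1$ that $U\le x$ at every regular state.

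Every legal step of side $1$ leads to a regular state. So the third argument of the median is at most $x$. If some admissible step at $v$ is supported, it is legal for side $0$, because $E_2$ does not occur. It leads to a regular state, so the second argument is at most $x$. If no admissible step is supported, then $v\in\G$, because $E_1$ does not occur, and the first argument is at most $x$. In both cases two of the three arguments are at most $x$, which completes the induction.

The initial state is regular, so $U(v^A,0,0)\le x$. As $U$ is finite, $\G$ is nonempty. Exchanging the two sides gives $U(v^A,0,0)\ge\min_{v\in\G}T_v(Y)$.

Finally, let $S$ be the set of contaminated coordinates. If $A\supseteq S$, then $U(v^A,0,0)$ has the same value at $Y^\circ$ as at $Y$. In the definition of $W$, choosing $A_0=S$ gives the upper bound. Choosing $A_1=S$ for each $A_0$ gives the lower bound. \qed

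\subsection*{S2. Proofs of Theorem \ref{thm:test} and Corollary \ref{cor:exponent}}

(i) Take $\mu^0\in C_0$, $\mu^1\in C_1$ and $|A|\le2k$, and put $\delta=\mu^1-\mu^0$. Split $A$ into two sets of size at most $k$, and let the errors vanish on $A$. Under $H_0$, replace the observations in the first set by $\mu^1_i$. Under $H_1$, replace those in the second set by $\mu^0_i$. The data on $A$ are then the same under both hypotheses.

For $i\notin A$, put $g^2=\delta_i^2+(1+\delta_i^2)^{1-s/2}$, so that $g^2\le1+\delta_i^2$. Let $Y_i$ take the two values $(\mu_i^0+\mu_i^1)/2\pm g/2$. Give the larger one probability $(1-\delta_i/g)/2$ under $H_0$ and $(1+\delta_i/g)/2$ under $H_1$. The means are $\mu^0_i$ and $\mu^1_i$. If $q$ is either probability, the $s$-th absolute central moment is
$$
g^s\{q(1-q)^s+(1-q)q^s\}\le g^sq(1-q)=g^{s-2}(g^2-\delta_i^2)/4\le1,
$$
so (C1) holds. The squared Hellinger affinity of the two laws is
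$$
4q(1-q)=(g^2-\delta_i^2)/g^2\ge(1+\delta_i^2)^{-s/2}.
$$
Affinities multiply over independent coordinates, and the sum of the two error probabilities of any test is at least half the squared affinity. Optimizing over $\mu^0$, $\mu^1$ and $A$ proves (i).

(ii) In (\ref{eq:sep}) we have $\|a(v)\|_v=1$. The characterization of the projection on a convex set gives $a(v)^Tx\ge\eta_v$ for all $x\in C_1-C_0$. So $a_0(v)$ is finite, and
$$
T_v(Y)\le a(v)^T\eps-\eta_v/2\ \mbox{ under }H_0,\qquad T_v(Y)\ge a(v)^T\eps+\eta_v/2\ \mbox{ under }H_1.
$$
By (\ref{eq:key}), $\eta_v^2\ge(58000-\log2)B>57600B=4\lambda^2$. Thus for every $v\in\G$, $T_v(Y)$ is negative under $H_0$ and positive under $H_1$. Now apply Theorem~\ref{thm:median}.

(iii) Take $B=\lfloor D_k/58000\rfloor$ and $b=\lfloor\gamma B/9\rfloor$. If $b\ge1$, the pair satisfies the first condition in (\ref{eq:adequate}), and (ii) gives $R_{s,k}\le16\nu_k2^{-b}$. If $b=0$, this inequality is trivial. Since $b\ge\gamma D_k/522000-10/9$, the claim follows.

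Corollary~\ref{cor:exponent} is immediate from (i) and (iii). \qed

\subsection*{S3. Proof of Theorem \ref{thm:tree}}

(i) Let $x\in C_1-C_0$. The value of $x$ at an internal node is the sum of its values at the children, and the values at depth one add up to $t$. Suppose that $\Delta_0(x)<D$, and put $m=1.5D$. Since $\log(1+y^2)\ge(\log2)\min(1,y^2)$, we have $\sum_u\min(1,x_u^2)<m$.

Call $u$ large if $|x_u|\ge1$. Fix $j\le\ell$. Starting from the children of the root, repeatedly replace each large node of depth less than $j$ by its children. This writes $t$ as a sum of values of $x$. The terms come from fewer than $m$ large nodes of depth $j$, and from at most $(m+1)N$ nodes that are not large. By the Cauchy--Schwarz inequality, the latter contribute at most $\{(m+1)Nm\}^{1/2}\le2.5D\sqrt N$. The large nodes therefore contribute at least $m\sqrt N$, and one of them has $x_u\ge\sqrt N$. This holds at every depth $j$, so $\Delta_0(x)\ge\ell\log N$.

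(ii) We use a second moment calculation over branches, as in the detection problem of Arias-Castro et al.\ (2008). Let $\eps=t\xi$, where under $P$ the $\xi_u$ are independent, equal $1$ and $-1$ with probability $q=t^{-s}/2$ each, and are zero otherwise. Then (C1) holds and $P(\xi_u=0)\ge1/2$.

A branch $\pi$ is the set of observed nodes between the root and a leaf, the leaf included. Its indicator $1_\pi$ is a mean vector with $L=1$. Define a law $Q$ for $(\pi,\xi,\xi')$ as follows. The branch $\pi$ is uniform. Off $\pi$, $\xi=\xi'$ is drawn from $P$. On $\pi$, the pair $(\xi_u,\xi'_u)$ equals $(1,0)$ at even depths and $(0,-1)$ at odd depths. Thus $\xi-\xi'=1_\pi$.

Let $f$ and $f'$ be the densities of $\xi$ and $\xi'$ under $Q$ with respect to $P$. If $\zeta_u$ is the value prescribed for $\xi_u$ when $u$ is on the branch, then
$$
E_Qf(\xi)=E_Pf^2=E\prod_{u\in\pi\cap\tilde\pi}\frac1{P(\xi_u=\zeta_u)},
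$$
where $\pi$ and $\tilde\pi$ are independent uniform branches. They share exactly $j$ nodes with probability at most $N^{-j}$. At most $(j+1)/2$ of these nodes have $\zeta_u\ne0$. Hence
$$
E_Qf(\xi)\le\sum_{j=0}^\ell N^{-j}2^jq^{-(j+1)/2}=M,
$$
and the same bound holds for $E_Qf'(\xi')$. By Markov's inequality, the event $F=\{f(\xi)\le4M,\ f'(\xi')\le4M\}$ has $Q(F)\ge1/2$. For any $g\ge0$, both $E_Q1_Fg(\xi)$ and $E_Q1_Fg(\xi')$ are at most $4M\,E_Pg(\xi)$.

Let $\phi$ be a test with maximal error probabilities $\alpha_0$ and $\alpha_1$ under this error law. Fix a branch $\pi_0$ and a vector $\mu$ in the subspace $C_0$. Then $\mu+t1_{\pi_0}\in C_1$. Also $t1_{\pi_0}+t\xi'=t\xi+e_\pi$, where $e_\pi=t(1_{\pi_0}-1_\pi)\in C_0$. It follows that
$$
E_Q\,1_F\{\phi(\mu+t\xi)+1-\phi(\mu+e_\pi+t\xi)\}\le4M(\alpha_0+\alpha_1).
$$
Average $\mu$ uniformly over a ball in $C_0$, and let the radius tend to infinity. For each $(\pi,\xi)$, the difference between the averages of the two values of $\phi$ tends to zero. So the left side tends to $Q(F)\ge1/2$, and $\alpha_0+\alpha_1\ge1/(8M)$. \qed

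\subsection*{S4. Proofs of Theorem \ref{thm:three} and Corollary \ref{cor:gap}}

Let $D$ be large. For $s>4$, Theorem~\ref{thm:test}(iii) bounds $R_s^*(D)$ from above. Theorem~\ref{thm:test}(i), applied to two points with $D_0=D$, bounds it from below.

For $s=4$, take $B=\lfloor D/58000\rfloor$ and $b=\lfloor\{B\log_2(4B)/8\}^{1/2}\rfloor$. This pair is adequate, so $R_4^*(D)\le16\cdot2^{-b}$, and $b\asymp\sqrt{D\log D}$. For the converse, use Theorem~\ref{thm:tree} with
$$
N=\lceil\exp\sqrt{D\log D}\,\rceil,\qquad\ell=\lceil\sqrt{D/\log D}\,\rceil,\qquad t=4D\sqrt N .
$$
Then $D_0\ge D$ and $z=32\sqrt2D^2$. Hence
$$
\log M\le\log N+\log(\ell+1)+(\ell+1)\log z=O(\sqrt{D\log D}).
$$

For $2\le s<4$, note that the Euclidean distance between $C_0$ and $C_1$ is at least $\sqrt{D_0}$. Chebyshev's inequality for the linear test (\ref{eq:sep}) with all $v_i=1$ gives $R_s^*(D)\le8/D$. For the converse, take
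$$
N=\big\lceil\{6(4D)^{s/2}\}^{4/(4-s)}\big\rceil,\qquad\ell=\lceil D\rceil,\qquad t=4D\sqrt N .
$$
Then $D_0\ge D$ and $z=2\sqrt2(4D)^{s/2}N^{s/4-1}\le1/2$. So $M\le N/2$ and $R_s^*(D)\ge1/(4N)$, which has order $D^{-2s/(4-s)}$. This proves Theorem~\ref{thm:three}.

For Corollary~\ref{cor:gap}, fix an integer $\ell>C$ and let $N\to\infty$, so that $N\le n\le2N^\ell$. Take $\alpha=1/(9N)$ and $t=(N/6)^{2/s}$. Again $z\le1/2$, so $R_{s,0}\ge1/(4N)>2\alpha$. An estimator with accuracy less than $t/2$ at level $\alpha$ would give a test with risk at most $2\alpha$. Hence $\Lambda_{s,0}(\alpha)\ge t/2$. For large $N$ we have $C\log(1/\alpha)<\ell\log N$. Theorem~\ref{thm:tree}(i) with $D=\ell\log N$ then gives $\omega_0(C\log(1/\alpha))\le4\ell\sqrt N\log N$. Since $2/s>1/2$, the claim follows. \qed

\subsection*{S5. Proof of Theorem \ref{thm:outlier}}

The lower bound on the risk uses the familiar sparse mixture; see Collier, Comminges and Tsybakov (2017). Let $\kappa\le1$ be such that $N(0,\kappa^2)$ has $s$-th absolute moment one. For an integer $G\ge4k^2$, put
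$$
\tau^2=\kappa^2\log\frac G{2k},\qquad m=4k+\lceil k\tau^2\rceil,\qquad K=\frac{2G}\tau e^{k\tau^2/2}.
$$
There are $kG$ parameters $\beta_j$. For each of them we make one \emph{marker} observation with mean $K\beta_j$, and $m$ replicates with mean $\beta_j/\sqrt m$. Then $n=kG(m+1)\le G^3$, and $\tau^2\ge(\kappa^2/2)\log G\ge(\kappa^2/6)\log n$. We test $\sum_j\beta_j=0$ against $\sum_j\beta_j=k\tau$.

We first bound $D_k$. Let $\sum_j\beta_j=k\tau$, let $x$ be the corresponding mean vector, and let $|A|\le2k$. Suppose that $\sum_{i\notin A}\log(1+x_i^2)<k\tau^2$. A parameter whose marker is not in $A$ has $|\beta_j|<e^{k\tau^2/2}/K$, so these parameters add up to less than $k\tau/2$. The others, at most $2k$ in number, must satisfy $\sum\beta_j^2\ge k\tau^2/8$. Each of them has at least $m/2$ replicates outside $A$, and these contribute at least $\frac12(\log2)\min(m,\beta_j^2)$ to the sum. Since $m\ge k\tau^2$, we obtain
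$$
D_k\ge k\tau^2/24\ge(\kappa^2/144)\,k\log n .
$$

Now let the errors be $N(0,\kappa^2)$. Under $H_0$ take $\beta=0$. Under $H_1$, divide the parameters into $k$ groups of size $G$. In each group, independently, set one uniformly chosen parameter to $\tau$ and the others to zero. Contaminate the $k$ affected markers by subtracting $K\tau$. The markers then have the same law under both hypotheses. The likelihood ratio of the replicates has null second moment
$$
\big\{1+(e^{\tau^2/\kappa^2}-1)/G\big\}^k\le e^{1/2}.
$$
The total variation distance is thus at most $\frac12(e^{1/2}-1)^{1/2}<1/2$, and $R_{s,k}\ge1/2$. \qed

\subsection*{S6. Proofs of Theorem \ref{thm:functional} and Corollary \ref{cor:reg}}

Put $m=(2/s)\log\{1/(5\alpha)\}$. Suppose that an estimator has accuracy $r<\omega_k(m)/2$ at level $\alpha$. There are $\theta_0,\theta_1$ with $L(\theta_1)-L(\theta_0)>2r$ and $\Delta_k(\mu(\theta_1)-\mu(\theta_0))\le m$. The estimator gives a test between these two points with risk at most $2\alpha$. By Theorem~\ref{thm:test}(i) the risk is at least $5\alpha/2$. This contradiction proves the lower bound.

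For the upper bound, assume that $\omega=\omega_k(58000B)$ is finite, and fix $v\in\V$. We choose $T_v$ by a separation argument, as in the affine theory of Donoho (1994). The set
$$
\mathcal K=\big\{\big(\mu(\theta_1)-\mu(\theta_0),\,L(\theta_1)-L(\theta_0)\big):\theta_0,\theta_1\in\Theta\big\}\subset\R^{n+1}
$$
is convex and contains the origin. By (\ref{eq:key}), it is disjoint from the convex set $\{x':|x'|_v\le2\lambda\}\times(\omega,\infty)$. So there is $(a,u)\ne0$ with
$$
ut-a^Tx\le ut'-a^Tx'\qquad\mbox{for all }(x,t)\in\mathcal K,\ |x'|_v\le2\lambda,\ t'>\omega .
$$
Letting $t'\to\infty$ shows that $u\ge0$. If $u=0$, the choice $(x,t)=0$ forces $a=0$, which is impossible. We may therefore take $u=1$. The coordinates of $x'$ in $A(v)$ are unrestricted, so $a$ vanishes there. Optimizing over $x'$ and $t'$ gives
$$
t-a^Tx\le\omega-2\lambda\|a\|_v\qquad\mbox{on }\mathcal K .
$$
Thus the range of $L(\theta)-a^T\mu(\theta)$ has length at most $\omega-2\lambda\|a\|_v$. Let $a_0(v)$ be its midpoint, and put $a(v)=a$. Then
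$$
|T_v(Y)-L(\theta)|\le\omega/2-\lambda\|a(v)\|_v+|a(v)^T\eps| ,
$$
which is at most $\omega/2$ for $v\in\G$. Since $8\nu_k2^{-b}\le\alpha$, Theorem~\ref{thm:median} completes the proof of Theorem~\ref{thm:functional}.

In Corollary~\ref{cor:reg} we have $T_v(Y)=c^T\beta+\sigma a(v)^T\eps$. Theorem~\ref{thm:median}, applied to $Y/\sigma$, shows that with probability at least $1-\alpha$,
$$
|W(Y^\circ)-c^T\beta|\le\lambda\sigma\max_{v\in\V}\|a(v)\|_v .
$$
By least squares duality, $\|a(v)\|_v=\sup\{c^T\beta:|X\beta|_v\le1\}$. Together with (\ref{eq:key}), this gives $2\lambda\sigma\|a(v)\|_v\le\omega_k(58000B)$. Moreover, each $v\in\V$ has at most $2k+B$ entries different from one. Restricting $a$ to vanish on them shows that $\|a(v)\|_v\le\rho(2k+B)$. The shares depend only on $X$, $c$ and $v$, so $W$ does not involve $\sigma$. Adding $X\beta'$ to the data adds $c^T\beta'$ to every $T_v$, and hence to $W$. \qed

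\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arias-Castro, E., Cand\`es, E. J., Helgason, H. and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. {\it Ann. Statist.} {\bf 36}, 1726--1757.
\item Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. {\it Ann. Math. Statist.} {\bf 27}, 1115--1122.
\item Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. {\it Invent. Math.} {\bf 207}, 425--517.
\item Birg\'e, L. (1983). Robust testing for independent non identically distributed variables and Markov chains. In {\it Specifying Statistical Models}, 134--162. Springer.
\item Burnashev, M. V. (1979). On the minimax detection of an inaccurately known signal in a white Gaussian noise background. {\it Theory Probab. Appl.} {\bf 24}, 107--119.
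\item Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48}, 1148--1185.
\item Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. {\it Ann. Math. Statist.} {\bf 23}, 493--507.
\item Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. {\it Ann. Statist.} {\bf 45}, 923--958.
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.
\item Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. {\it Ann. Statist.} {\bf 44}, 2695--2725.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. {\it Ann. Statist.} {\bf 22}, 238--270.
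\item Ghosh, A. and Basu, A. (2015). Robust bounded influence tests for independent non-homogeneous observations. arXiv:1502.01106.
\item Goldenshluger, A., Juditsky, A. and Nemirovski, A. (2015). Hypothesis testing by convex optimization. {\it Electron. J. Statist.} {\bf 9}, 1645--1712.
\item Guigues, V., Juditsky, A. and Nemirovski, A. (2017). Hypothesis testing via Euclidean separation. arXiv:1705.07196.
\item Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. {\it J. Mach. Learn. Res.} {\bf 17}(18), 1--40.
\item Huber, P. J. (1965). A robust version of the probability ratio test. {\it Ann. Math. Statist.} {\bf 36}, 1753--1758.
\item Li, Y. and Neykov, M. (2026). Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
\item Lugosi, G. and Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. {\it Ann. Statist.} {\bf 49}, 393--410.
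\item Sun, Q., Zhou, W.-X. and Fan, J. (2020). Adaptive Huber regression. {\it J. Amer. Statist. Assoc.} {\bf 115}, 254--265.
\item van Parys, B. P. G. and Zwart, B. (2026). Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.
\end{list}

\end{document}
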